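\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\jb}[1]{\langle#1\rangle}

\begin{document}

\title[A short proof of completeness of the $H^{3/2}$ metric]{A short proof of the geodesic completeness of the $H^{3/2}$ metric on $\mathrm{Diff}(S^{1})$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Bauer, Kolev and Preston proved that right-invariant Sobolev metrics of the critical order $\frac32$ on the diffeomorphism group of the circle are geodesically complete, and that their Euler--Arnold equation preserves $H^{s}$ regularity for all time when $s>\frac32$. We derive this theorem from one estimate on the flux of energy between Fourier modes and the logarithmic inequality of Brezis and Gallouet. The proof is self-contained and needs no series expansion of the inertia operator.
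\end{abstract}

\maketitle

\section{Introduction}

This note gives an elementary proof that the geodesics of a right-invariant metric of order $\frac32$ on $\Diff(S^{1})$ exist for all time. The study of such geodesic equations goes back to the work of Arnold~\cite{Arn} and of Ebin and Marsden~\cite{EM} on ideal fluids. For fractional order metrics on the circle, Escher and Kolev obtained local well-posedness from order $\frac12$ on~\cite{EK1}, and completeness above order $\frac32$~\cite{EK2}. At order $\frac32$ the conserved energy just fails to bound the derivative of the velocity $u$. This case was settled by Preston and Washabaugh~\cite{PW} for the Weil--Petersson metric, and by Bauer, Kolev and Preston~\cite{BKP} for a general class of metrics. Below the critical order, blowup is now known for the homogeneous metrics of every order in $[1,\frac32)$ on the line~\cite{BHPV}.

The proof in~\cite{BKP} follows $u_{x}$ along particle trajectories. It expands the inertia operator in a series and bounds the resulting eight terms, using two exact identities for the Hilbert transform and Hilbert's double series theorem. It then invokes the local theory and the continuation criterion of~\cite{EK1,EK2}. None of these ingredients is used here.

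\subsection*{Method of proof}
The energy fails to control $u_{x}$ only by the square root of a logarithm. If $Y$ is the square of a suitable $H^{s}$ norm, one therefore expects
\[
  \frac{dY}{dt}\le C\,Y\sqrt{\log(e+Y)},
\]
which rules out blowup. This is the scheme introduced by Brezis and Gallouet~\cite{BG} for the cubic Schr\"odinger equation in two dimensions; see also~\cite{BW}. To carry it out for every $s>\frac32$, we use that each triad of interacting Fourier modes conserves energy by itself, a fact familiar in hydrodynamics from Onsager~\cite{Ons} and Kraichnan~\cite{Kra}. Symmetrizing the derivative of an energy with a truncated weight is also a standard device, used for instance in~\cite{CKSTT}.

\subsection*{Lower order terms}
Only the size of the symbol and of its first difference enters the argument. Lower order terms thus need no separate treatment, and the theorem holds for a larger class of inertia operators than that of~\cite{BKP}.

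\section{Right-invariant metrics on $\Diff(S^{1})$}

Let $\Diff(S^{1})$ be the group of smooth orientation preserving diffeomorphisms of $S^{1}=\RR/2\pi\ZZ$. We identify vector fields with real functions $u=\sum_{k\in\ZZ}\hat u_{k}e^{ikx}$, so that $\hat u_{-k}=\overline{\hat u_{k}}$, and we put
\[
  \jb{k}:=1+\abs{k},\qquad \norm{u}_{H^{s}}^{2}:=\sum_{k}\jb{k}^{2s}\abs{\hat u_{k}}^{2}.
\]
A Fourier multiplier $Au=\sum_{k}a_{k}\hat u_{k}e^{ikx}$ that has a positive symbol and is invertible on $C^{\infty}(S^{1})$ is called an \emph{inertia operator}. The inner product $\int_{S^{1}}(Au)v\,dx$ then determines a right-invariant metric $G^{A}$. A smooth path $\varphi$ in $\Diff(S^{1})$ is a geodesic of $G^{A}$ exactly when $u=\varphi_{t}\circ\varphi^{-1}$ satisfies the Euler--Arnold, or EPDiff, equation
\begin{equation}\label{eq:EA}
  m_{t}+um_{x}+2u_{x}m=0,\qquad m=Au.
\end{equation}

\section{Metrics of order $3/2$ in Fourier variables}

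\begin{definition}
  An inertia operator $A$ is \emph{admissible} if there is a constant $C$ such that
  \[
    a_{-k}=a_{k},\qquad C^{-1}\jb{k}^{3}\le a_{k}\le C\jb{k}^{3},\qquad \abs{a_{k+1}-a_{k}}\le C\jb{k}^{2}
    \qquad\text{for all }k\in\ZZ.
  \]
\end{definition}

\begin{example}\label{ex:class}
  Every operator in the class $\mathcal E^{3}_{\mathrm{cl}}$ of~\cite{BKP} is admissible. Indeed, its symbol is the restriction to $\ZZ$ of a smooth positive function $a(\xi)$ that is comparable to $\jb{\xi}^{3}$ and satisfies $\abs{a'(\xi)}\le C\jb{\xi}^{2}$. The symbol is even because it is real and $A$ preserves real functions. This covers the $H^{3/2}$ metric, for which $a_{k}=(1+k^{2})^{3/2}$. The symbol $1+\abs{k}^{5/2}+\abs{k}^{3}$ is admissible too, although it lacks the expansion in integer powers of $\abs{k}$ required in~\cite{BKP}.
\end{example}

From now on $A$ is admissible. Constants, including those implied by $\lesssim$, depend only on $A$ and on the Sobolev index $s$.

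A \emph{triad} is a triple of integers with $j+k+l=0$. The coefficient of $e^{-ijx}$ in $-um_{x}-2u_{x}m$ is the sum over $k+l=-j$ of $-i(l+2k)a_{l}\hat u_{k}\hat u_{l}=i(j-k)a_{l}\hat u_{k}\hat u_{l}$. After symmetrizing in $k$ and $l$, equation~\eqref{eq:EA} becomes
\begin{equation}\label{eq:F}
  a_{j}\frac{d}{dt}\hat u_{-j}=\frac{i}{2}\sum_{k+l=-j}\Gamma_{jkl}\,\hat u_{k}\hat u_{l},
  \qquad \Gamma_{jkl}:=(j-k)a_{l}+(j-l)a_{k}.
\end{equation}
On every triad, with $L:=\max(\jb{j},\jb{k},\jb{l})$, we have
\begin{equation}\label{eq:Gamma}
  \Gamma_{jkl}+\Gamma_{klj}+\Gamma_{ljk}=0,\qquad \abs{\Gamma_{jkl}}\lesssim\abs{j}L^{3}.
\end{equation}
In the identity, the six terms cancel in pairs. For the bound, write $\Gamma_{jkl}=j(a_{k}+2a_{l})+l(a_{l}-a_{k})$. Since the symbol is even and $\abs{k}$ differs from $\abs{l}$ by at most $\abs{j}$, we have $\abs{a_{l}-a_{k}}\lesssim\abs{j}L^{2}$, and the bound follows.

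As $L\le\jb{j}\min(\jb{k},\jb{l})$, we also get $\abs{\Gamma_{jkl}}\lesssim\jb{j}^{4}\jb{k}^{3/2}\jb{l}^{3/2}$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:conv}
  \sum_{k+l=-j}\abs{\Gamma_{jkl}\,\hat u_{k}\hat u_{l}}\lesssim\jb{j}^{4}\norm{u}_{H^{3/2}}^{2}.
\end{equation}
So for each $j$ the right-hand side of~\eqref{eq:F} is a continuous quadratic form on $H^{3/2}$. In other words, \eqref{eq:F} is the unique continuous extension of~\eqref{eq:EA} to velocities that are not smooth.

\begin{definition}
  A \emph{solution} of~\eqref{eq:EA} on an interval $I$ is a curve $u\in C(I,H^{\sigma})$, for some $\sigma>\frac32$, whose Fourier coefficients are $C^{1}$ and satisfy~\eqref{eq:F}.
\end{definition}

\section{Global solutions of the EPDiff equation}

By Example~\ref{ex:class}, the following statement contains the main theorem of~\cite{BKP}.

\begin{theorem}\label{thm:main}
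  Let $A$ be admissible, let $s>\frac32$ and let $u_{0}\in H^{s}(S^{1})$. Then~\eqref{eq:EA} has a solution $u\in C(\RR,H^{s})$ with $u(0)=u_{0}$, and every solution with this initial value is the restriction of such a global solution. If $u_{0}$ is smooth, these solutions are smooth in $(t,x)$. In particular, $(\Diff(S^{1}),G^{A})$ is geodesically complete.
\end{theorem}

\begin{remark}
  The theorem applies to every local solution, however it is constructed. Uniqueness, which belongs to the local theory (see~\cite{EK1} for $s\ge3$ and for smooth data), is therefore neither needed nor proved here.
\end{remark}

Put $p:=2s-3>0$ and
\[
  E:=\sum_{k}a_{k}\abs{\hat u_{k}}^{2},\qquad
  Y:=\sum_{k}\jb{k}^{p}a_{k}\abs{\hat u_{k}}^{2},\qquad
  W:=\sum_{k}\abs{k}\abs{\hat u_{k}}.
\]
Then $\sqrt E$ and $\sqrt Y$ are Hilbert norms equivalent to those of $H^{3/2}$ and $H^{s}$, and $W$ is a continuous seminorm on $H^{\sigma}$ for every $\sigma>\frac32$. For $R\ge1$ we measure the energy of the high frequencies by
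\[
  E_{R}:=\sum_{k}b_{k}a_{k}\abs{\hat u_{k}}^{2},\qquad b_{k}:=\min\bigl(\jb{k}/R,\,1\bigr)^{p}.
\]
Note that $E_{R}\le E$ and that $E-E_{R}$ is a finite sum. For $u\in H^{3/2}$, dominated and monotone convergence give
\begin{equation}\label{eq:limits}
  E_{R}\to0\quad\text{and}\quad R^{p}E_{R}\to Y\in[0,\infty]\qquad\text{as }R\to\infty.
\end{equation}
The proof rests on two estimates, of which the second is a form of the Brezis--Gallouet inequality.

\begin{lemma}\label{lem:main}
  Let $u\in H^{\sigma}$ for some $\sigma>\frac32$.
  \begin{enumerate}
    \item[(a)] Let $M_{jkl}:=b_{j}\Gamma_{jkl}+b_{k}\Gamma_{klj}+b_{l}\Gamma_{ljk}$. Then, uniformly in $R$,
          \[
            \sum_{j+k+l=0}\abs{M_{jkl}\,\hat u_{j}\hat u_{k}\hat u_{l}}\lesssim WE_{R}.
          \]
    \item[(b)] If $u\in H^{s}$, then $W\lesssim(1+\sqrt E)\sqrt{\log(e+Y)}$.
  \end{enumerate}
\end{lemma}

\begin{proof}
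  (a) Since $M$ is symmetric in its three indices, it suffices to sum over the triads with $\abs{j}\le\abs{k}\le\abs{l}$. For these, $\abs{l}\le\abs{k}+\abs{j}$, so the ratio $\theta:=\jb{k}/\jb{l}$ satisfies $\frac12\le\theta\le1$ and $1-\theta\le\abs{j}/\jb{l}$. The definition of $b$ gives $b_{j}\le b_{l}$ and $\theta^{p}b_{l}\le b_{k}\le b_{l}$. Hence
  \[
    \abs{b_{j}-b_{l}}\le b_{l},\qquad
    \abs{b_{k}-b_{l}}\le(1-\theta^{p})b_{l}\lesssim\frac{\abs{j}}{\jb{l}}\,b_{l},\qquad
    a_{l}b_{l}\lesssim a_{k}b_{k}.
  \]
  Using both parts of~\eqref{eq:Gamma}, we find
  \[
    \abs{M_{jkl}}=\abs{(b_{j}-b_{l})\Gamma_{jkl}+(b_{k}-b_{l})\Gamma_{klj}}
    \lesssim\abs{j}\,b_{l}\jb{l}^{3}\lesssim\abs{j}\sqrt{a_{k}b_{k}}\sqrt{a_{l}b_{l}}.
  \]
  The claim follows, because the Cauchy--Schwarz inequality gives
  \[
    \sum_{j}\abs{j}\abs{\hat u_{j}}\sum_{k+l=-j}\sqrt{a_{k}b_{k}}\,\abs{\hat u_{k}}\,\sqrt{a_{l}b_{l}}\,\abs{\hat u_{l}}\le WE_{R}.
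  \]

  (b) Split the sum $W$ at $\abs{k}=N\ge1$ and apply the Cauchy--Schwarz inequality to each part:
  \[
    W^{2}\lesssim E\sum_{0<\abs{k}\le N}\abs{k}^{-1}+Y\sum_{\abs{k}>N}\abs{k}^{-1-p}\lesssim E(1+\log N)+YN^{-p}.
  \]
  Now choose $N=(e+Y)^{1/p}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  \emph{Step 1: the a priori bound.} Let $u$ be a solution on an interval $I\ni0$ with $u(0)=u_{0}$. By~\eqref{eq:F},
  \begin{equation}\label{eq:balance}
    \frac{d}{dt}\,a_{j}\abs{\hat u_{j}}^{2}=-\operatorname{Im}\sum_{k+l=-j}\Gamma_{jkl}\,\hat u_{j}\hat u_{k}\hat u_{l}\qquad\text{for all }j\in\ZZ.
  \end{equation}
  Multiply by $1-b_{j}$ and sum over $j$. Only finitely many $j$ contribute, so the triple sum converges absolutely by~\eqref{eq:conv}, and we may average it over the cyclic permutations of $(j,k,l)$. The identity in~\eqref{eq:Gamma} and Lemma~\ref{lem:main}(a) then give the flux estimate
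  \begin{equation}\label{eq:flux}
    \Bigl|\frac{d}{dt}(E-E_{R})\Bigr|=\frac13\Bigl|\operatorname{Im}\sum_{j+k+l=0}M_{jkl}\,\hat u_{j}\hat u_{k}\hat u_{l}\Bigr|\le CWE_{R}.
  \end{equation}

  We use~\eqref{eq:flux} twice. First integrate it between two times and let $R\to\infty$. The function $WE_{R}$ tends to zero and is dominated by the continuous function $WE$, so $E$ is constant. Now~\eqref{eq:flux} reads $\abs{dE_{R}/dt}\le CWE_{R}$. Apply Gr\"onwall's inequality, multiply by $R^{p}$ and let $R\to\infty$ again. By~\eqref{eq:limits},
  \begin{equation}\label{eq:gronwall}
    Y(t)\le Y(t')\exp\Bigl(C\Bigl|\int_{t'}^{t}W\,d\tau\Bigr|\Bigr)\qquad\text{for all }t,t'\in I.
  \end{equation}
  Since $Y(0)<\infty$, the function $Y$ is finite and continuous on $I$. Thus $u$ is weakly continuous in $H^{s}$ and its norm $\sqrt Y$ is continuous, which implies $u\in C(I,H^{s})$.

  Fix $t\in I$ and let $Z$ be the maximum of $z:=\log(e+Y)$ between the times $0$ and $t$. By~\eqref{eq:gronwall} and Lemma~\ref{lem:main}(b), we have $Z\le z(0)+C(1+\sqrt E)\abs{t}\sqrt Z$. Dividing by $\sqrt Z\ge\sqrt{z(0)}$ yields
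  \begin{equation}\label{eq:bound}
    \sqrt{\log(e+Y(t))}\le\sqrt{\log(e+Y(0))}+C(1+\sqrt E)\abs{t}.
  \end{equation}

  \smallskip
  \emph{Step 2: existence.} Fix $\sigma\in(\frac32,s)$. Imposing~\eqref{eq:F} for $\abs{j}\le n$ defines an ordinary differential equation on the real trigonometric polynomials of degree at most $n$. Let $u^{n}$ be its solution starting from the $n$-th Fourier partial sum of $u_{0}$. It satisfies~\eqref{eq:balance} for all $j$, since both sides vanish when $\abs{j}>n$. Step~1 used the equation only through~\eqref{eq:balance}, so $u^{n}$ conserves $E$ and obeys~\eqref{eq:bound}. Hence the $u^{n}$ are defined on $\RR$ and are bounded in $H^{s}$ on bounded time intervals, uniformly in $n$.

  By~\eqref{eq:conv}, each Fourier coefficient of $u^{n}$ is Lipschitz in $t$, uniformly in $n$. The Arzel\`a--Ascoli theorem and a diagonal argument give a subsequence along which every coefficient converges locally uniformly. The $H^{s}$ bound makes the tails of the Fourier series uniformly small in $H^{\sigma}$, so this subsequence converges locally uniformly in $H^{\sigma}$. We can therefore pass to the limit in the time-integrated form of~\eqref{eq:F}. The limit is a solution on $\RR$ with initial value $u_{0}$, and it lies in $C(\RR,H^{s})$ by Step~1.

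  \smallskip
  \emph{Step 3: continuation and smoothness.} Let $u$ be any solution on $I$ with $u(0)=u_{0}$, and let $T$ be a finite endpoint of $I$. As $t\to T$, the curve $u(t)$ stays bounded in $H^{s}$ by~\eqref{eq:bound}, and its coefficients are Lipschitz by~\eqref{eq:conv}. So it converges in $H^{\sigma}$ to an element of $H^{s}$. Step~2 provides a global solution taking this value at time $T$, which continues $u$ to all times beyond $T$. Thus $u$ extends to a solution on $\RR$, and Step~1 shows that the extension lies in $C(\RR,H^{s})$.

  If $u_{0}$ is smooth, Step~1 applies to this same solution for every $s$, so $u\in C(\RR,H^{s})$ for all $s$. The equation $u_{t}=-A^{-1}(um_{x}+2u_{x}m)$ then shows inductively that $u$ is smooth in $(t,x)$. Since $S^{1}$ is compact, the flow equation $\varphi_{t}=u\circ\varphi$ can be solved in $\Diff(S^{1})$ for all time, from any initial diffeomorphism. Every geodesic therefore extends to $\RR$.
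\end{proof}

\begin{remark}
  By~\eqref{eq:bound} and Lemma~\ref{lem:main}(b), there is a constant $K$, depending on $A$, $s$ and $\norm{u_{0}}_{H^{s}}$, such that
  \[
    \norm{u(t)}_{H^{s}}\le e^{K(1+t^{2})},\qquad \norm{u_{x}(t)}_{L^{\infty}}\le W(t)\le K(1+\abs{t}).
  \]
  For comparison, the Gr\"onwall argument of~\cite{BKP} bounds $\norm{u_{x}(t)}_{L^{\infty}}$ by an exponential in $t$.
\end{remark}

\end{document}
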